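\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\qn}{qn}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\CartProd}{\mathbin{\square}}

\title{\MakeUppercase{Two Triangles Separate\\ Stack-Number from Queue-Number}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page, self-contained proof of the theorem of Dujmovi\'c, Eppstein, Hickingbotham, Morin and Wood that graphs of queue-number at most 4 can have arbitrarily large stack-number. It uses the same graphs, needs no Ramsey theory, and reduces their size from doubly exponential to polynomial.
\end{abstract}

\section{Introduction}

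Can a graph that is easy to lay out with queues be hard to lay out with stacks? This question goes back to Heath, Leighton and Rosenberg~\cite{HLR92,HR92}, and was stated explicitly by Dujmovi\'c and Wood~\cite{DW05}. The answer is now known to be yes, and the purpose of this note is to give a short reason why.

Here are the definitions. Fix a total order $\prec$ on the vertices of a graph $G$. Edges $xy$ and $x'y'$ \emph{cross} if their ends can be named so that $x\prec x'\prec y\prec y'$, and they \emph{nest} if their ends can be named so that $x\prec x'\prec y'\prec y$. A \emph{stack} is a set of edges with no crossing pair, and a \emph{queue} is a set of edges with no nested pair. An \emph{$s$-stack layout} of $G$ is an order $\prec$ together with a partition of $E(G)$ into $s$ (possibly empty) stacks. The \emph{stack-number} $\sn(G)$ is the least $s$ for which such a layout exists. Queue layouts and the \emph{queue-number} $\qn(G)$ are defined in the same way.

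\subsection*{How Simple Can the Separation Be?}

Dujmovi\'c, Eppstein, Hickingbotham, Morin and Wood~\cite{DEHMW22} separated the two parameters as follows.

\begin{thm}[\cite{DEHMW22}]\label{family}
Graphs of queue-number at most $4$ have unbounded stack-number.
\end{thm}

Their proof makes a hypothetical stack layout highly regular by two pigeonhole arguments and repeated use of the Erd\H{o}s--Szekeres Theorem. It then applies the Hex Lemma~\cite{Gale79} and finishes with an inductive interleaving argument. The simplest previous proof that we know is due to Hlin\v{e}n\'y and Straka~\cite{HS23}. It keeps the iterated Erd\H{o}s--Szekeres step and the Hex Lemma, and replaces the rest by Ramsey's Theorem and an analysis of its two outcomes. Both proofs need graphs of size doubly exponential in the number of stacks.

Two further proofs use other graphs. Eppstein, Hickingbotham, Merker, Norin, Seweryn and Wood~\cite{EHMNSW} obtained examples of bounded degree and polynomial size from Gromov's topological overlap theorem. Leung~\cite{Leung23} lowered the queue-number to $3$ by a much longer Ramsey-type argument.

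The proof given here uses none of these theorems. We cut the vertex order into a few intervals, find many triangles that each meet three intervals, and observe that two of these triangles must cross within one stack.

\subsection*{Cartesian Products}

We use the graphs of \cite{DEHMW22}. Let $S_b$ be the star with root $r$ and $b$ leaves. Let $H_n$ be the triangulated grid on $\{1,\dots,n\}^2$, in which $(x,y)$ is joined to each of $(x+1,y)$, $(x,y+1)$ and $(x+1,y+1)$ that exists. The cartesian product $S_b\CartProd H_n$ has a vertex $v_p$ for each $v\in V(S_b)$ and $p\in V(H_n)$, and has two kinds of edges. For each $v\in V(S_b)$, the edges $v_pv_q$ with $pq\in E(H_n)$ form a copy $H^v$ of $H_n$. For each leaf $v$ and each $p$ there is also an edge $r_pv_p$, which we call the \emph{spoke} of $v_p$.

The following is the lower bound of \cite{DEHMW22}, with ``sufficiently large'' replaced by explicit polynomial bounds.

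\begin{thm}\label{main}
Let $s\ge1$ be an integer. If $n\ge s+1$ and $b\ge 2(s+1)^{12}$, then
\[
  \sn(S_b\CartProd H_n)>s .
\]
\end{thm}

To deduce Theorem~\ref{family}, we recall from \cite{DEHMW22,Wood05} why $\qn(S_b\CartProd H_n)\le4$. List the vertices of $H_n$ row by row, each row from left to right. Replace each $p$ by the block of $b+1$ vertices $v_p$, ordering $V(S_b)$ the same way in every block. The ends of an edge of any $H^v$ are then $b+1$, $n(b+1)$ or $(n+1)(b+1)$ positions apart. Edges of equal length cannot nest, so these edges form three queues. Each spoke lies within one block, and spokes in the same block share an end, so the spokes form a fourth queue.

\subsection*{Subdivisions}

Blankenship and Oporowski~\cite{BO99} conjectured that the stack-number of a graph is bounded in terms of the stack-number of any subdivision and the maximum number of division vertices on an edge. Dujmovi\'c and Wood~\cite{DW05} showed that every graph of queue-number at most $4$ has a $3$-stack subdivision with at most five division vertices per edge. As observed in \cite{DEHMW22}, Theorem~\ref{family} therefore refutes the conjecture, so the argument below also shortens that disproof.

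\section{Proof of Theorem~\ref{main}}\label{proof}

Stack-number does not increase on passing to a subgraph, so we may assume that $n=s+1$. Suppose, for a contradiction, that $G:=S_b\CartProd H_n$ has an $s$-stack layout with order $\prec$. An \emph{interval} is a set of vertices that are consecutive in $\prec$.

The first lemma uses only the spokes. Its point is that a single partition, of size independent of $b$, spreads out the copy of $H_n$ at every leaf.

\begin{lem}\label{intervals}
There is a partition of $V(G)$ into at most $2sn^2+1$ intervals such that, for every leaf $v$, each interval contains at most $s$ vertices of $H^v$.
\end{lem}

\begin{proof}
For $p\in V(H_n)$ and $i\in\{1,\dots,s\}$, let $N(p,i)$ be the set of vertices joined to $r_p$ by a spoke in stack $i$. Cut the order just before the first vertex and just after the last vertex of each non-empty $N(p,i)$. This makes at most $2sn^2$ cuts.

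Suppose that one of the resulting intervals contains $s+1$ vertices of $H^v$, for some leaf $v$. Two of them, say $v_p\prec v_q$, have their spokes in the same stack $i$. Let $x$ be the first vertex of $N(q,i)$ and let $y$ be the last vertex of $N(p,i)$. No cut falls between $v_p$ and $v_q$, so
\[
  x\prec v_p\prec v_q\prec y .
\]
Place the vertices around a circle in the order $\prec$ and draw the edges as chords. The paths $(x,r_q,v_q)$ and $(v_p,r_p,y)$ are vertex-disjoint and their ends alternate around the circle, so an edge of one crosses an edge of the other. But all four edges are in stack $i$.
\end{proof}

The second lemma concerns only the grid. It is a standard relative of the Hex Lemma, and we include its proof, which is Sperner's parity argument~\cite{Sperner28}.

\begin{lem}\label{rainbow}
If the vertices of $H_n$ are coloured so that each colour is used fewer than $n$ times, then some triangle of $H_n$ has three different colours.
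\end{lem}

\begin{proof}
A \emph{region} is a component of the subgraph induced by one colour. A region has fewer than $n$ vertices, so it does not meet two opposite sides of the grid. Label a vertex $1$ if its region meets the left side, $2$ if its region meets the bottom side but not the left side, and $3$ otherwise. Call an edge a \emph{door} if its ends are labelled $1$ and $2$.

The left side has only the label $1$, the right side has no $1$, and the top side has no $2$, so these sides contain no doors. The bottom side has only the labels $1$ and $2$, starts with $1$ and ends with $2$, so it contains an odd number of doors. Each boundary edge lies in one triangular face and every other edge lies in two. Hence some triangle contains an odd number of doors, which forces its labels to be $1,2,3$. Its vertices lie in three different regions and are pairwise adjacent, so they have three different colours.
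\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the $k\le 2sn^2+1\le 2n^3$ intervals given by Lemma~\ref{intervals}. For each leaf $v$, colour every vertex of $H^v$ by the interval that contains it. Each colour is used at most $s<n$ times, so by Lemma~\ref{rainbow} there is a triangle $T_v$ in $H^v$ whose vertices lie in three different intervals. The \emph{type} of $T_v$ records these three intervals and, for each two of them, the stack containing the edge of $T_v$ between them. The number of types is at most
\[
  \binom k3 s^3<2n^{12}\le b ,
\]
so there are distinct leaves $v$ and $w$ for which $T_v$ and $T_w$ have the same type.

Each of the three intervals contains one vertex of $T_v$ and one vertex of $T_w$. One of the triangles, say $T_v$, has the earlier vertex in at least two of these intervals. These two intervals give vertices
\[
  x\prec x'\prec y\prec y' \qquad\text{with } xy\in E(T_v) \text{ and } x'y'\in E(T_w).
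\]
The edges $xy$ and $x'y'$ cross. They join the same two intervals, so by equality of types they are in the same stack. This is the desired contradiction.
\end{proof}

\section{Reflections}

Several ingredients above have precedents. Comparing two copies of the grid by asking which one comes first at each vertex is the idea behind the red--blue colouring in \cite{DEHMW22}. Classifying disjoint triangles by the stacks of their three edges comes from \cite{EHMNSW}. The fact that two stars in one stack cannot alternate is also used in \cite{Leung23}, and the fact that a sequence without alternations has few runs is familiar from Davenport--Schinzel sequences~\cite{DS65}. The new step is Lemma~\ref{intervals}. Because its intervals serve all leaves at once, there is no need to find many leaves whose grids are laid out alike. It is enough that two leaves agree on one triangle.

The remaining remarks are not needed for Theorems~\ref{family} and~\ref{main}. First, the condition on $n$ in Theorem~\ref{main} is best possible up to an additive constant.

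\begin{prop}\label{tight}
If $n\ge2$ and $b\ge 2n^{12}$, then $n\le \sn(S_b\CartProd H_n)\le n+2$.
\end{prop}

\begin{proof}
The lower bound is Theorem~\ref{main} with $s=n-1$. For the upper bound, fix an order of $V(S_b)$, and let $B_y$ be the set of vertices $v_{(x,y)}$ with second coordinate $y$. List $B_1,\dots,B_n$ in turn, sorting $B_y$ lexicographically by $(v,x)$ when $y$ is odd and in the opposite order when $y$ is even. Horizontal grid edges join consecutive vertices, so they can go in any stack. For each $x$, the spokes at the points $(x,1),\dots,(x,n)$ form one star in each block, and so form a stack. Two disjoint edges between $B_y$ and $B_{y+1}$ have their ends in the same lexicographic order in both blocks, and so they nest. Thus the remaining edges fit into two more stacks, one for odd $y$ and one for even $y$.
\end{proof}

Second, counting types more carefully shows that $b\ge16(s+1)^6$ suffices in Theorem~\ref{main}. Form a multigraph $M$ on the $k$ intervals, joining two distinct intervals by one edge of colour $i$ whenever some edge of stack $i$ runs between them. Each colour class is outerplanar, so any $m\ge1$ vertices of $M$ span fewer than $2sm$ edges. By repeatedly deleting a vertex of minimum degree, we can order $V(M)$ so that each vertex has fewer than $4s$ edges to later vertices. The type of each $T_v$ is a triangle of $M$, which is determined by its first vertex, its two edges at that vertex, and the colour of its third edge. Hence at most $k\binom{4s}{2}s<16(s+1)^6$ types occur.

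This yields $N$-vertex graphs with queue-number at most $4$ and stack-number $\Omega(N^{1/8})$. For comparison, the examples in \cite{EHMNSW} have stack-number $\Theta(N^{1/9})$, with the added feature of bounded degree.

We close with two questions.
\begin{itemize}
\item How many leaves are needed to force $\sn(S_b\CartProd H_n)>s$ for some $n$? We have shown that $O(s^6)$ are enough.
\item Can a version of Lemma~\ref{intervals}, applied at each level of a tree, give an equally short proof of Leung's result~\cite{Leung23} for queue-number $3$?
\end{itemize}

\end{document}
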